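\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rl}{\operatorname{rl}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\NH}{\mathsf{NH}}
\newcommand{\up}{^{\uparrow}}

\title[Radical lengths in core blocks]{Radical lengths of projective modules in core blocks of Ariki--Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 20C30, 05E10}
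\keywords{Martin's conjecture, radical length, core blocks, KLR algebras, Kostka numbers}

\begin{document}

\begin{abstract}
We prove the lower bound predicted by Martin's conjecture for all core blocks of Ariki--Koike algebras with distinct parameters and quantum characteristic at least $3$. In such a block of weight $w$ and level $\ell$, every indecomposable projective module has radical length at least $2w+1$, provided that the characteristic is zero or exceeds $\min\{w,\ell^2/4\}$. We obtain the same bound for a family of projective modules of symmetric groups of unbounded weight. The proofs express the traces of certain central elements on projective modules as products of Kostka numbers, and need no knowledge of decomposition numbers.
\end{abstract}

\maketitle

\section{Introduction}

A block of a symmetric group in characteristic $p$ has Abelian defect groups exactly when its weight $w$ is less than $p$. Martin \cite{Mar93} conjectured that the indecomposable projective modules of such a block all have radical length $2w+1$. This was established for $w=2$ by Scopes \cite{Sco95}, for $w=3$ by Tan \cite{Tan08}, and for Rouquier blocks by Chuang and Tan \cite{CT03}. In each of these cases the decomposition numbers are known and are used in the proof.

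Fayers \cite{Fay06} extended the notion of weight to the blocks of Ariki--Koike algebras, so Martin's prediction makes sense in every level. A natural class on which to test it is that of the core blocks \cite{Fay07}, all of whose multipartitions are multicores. Their weights are unbounded. Li, Qi and Tan \cite{LQT25} showed that, up to Scopes equivalence, some residue is absent from every core block; the block is thus a cyclotomic Khovanov--Lauda--Rouquier (KLR) algebra of finite type $A$. In level two these algebras have explicit presentations as Khovanov arc algebras; see \cite{BDD24}. In higher levels nothing comparable is available. Indeed, by the work of Williamson \cite{Wil14,Wil17}, the characters of the simple modules in finite type $A$ can depend on $p$ even when $p$ is far larger than the weight.

The KLR grading explains the number $2w+1$, since a block of weight $w$ has a symmetrising form of degree $-2w$. In characteristic zero this bounds the radical length from above. A lower bound is a different matter: one has to exhibit a long product of radical elements that is not zero modulo $p$.

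Our first main result (Theorem \ref{T:trace}) supplies such products. We attach a sequence of partitions to each simple module $D$, by following its crystal along the chain $\mathfrak{sl}_2\subset\mathfrak{sl}_3\subset\dotsb\subset\mathfrak{sl}_e$. We then evaluate the symmetrising form on the projective cover of $D$ at suitable central elements. The answer involves the Kostka numbers of these partitions. It holds in every characteristic, although the character of the projective cover is unknown.

Our second main result (Theorem \ref{T:core}) concerns a core block of weight $w$ and level $\ell$, with distinct parameters and quantum characteristic at least $3$. It says that every indecomposable projective module has radical length at least $2w+1$ if $p=0$ or $p>\min\{w,\ell^2/4\}$. This includes Martin's range $p>w$. For a fixed level it covers all weights simultaneously, and for $\ell\leq3$ no condition on $p$ is needed. We know of no earlier result of this kind for general core blocks in positive characteristic.

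Our third main result (Theorem \ref{T:sym}) returns to the symmetric groups. If $p$ is odd and $w<p$, the same bound holds for the projective cover of $D^\lambda$ whenever $\lambda$ can be reduced to a $p$-core by removing good nodes, with one residue never used.

We do not settle Martin's conjecture itself. We prove the upper bound only when the decomposition numbers are those of characteristic zero (Corollary \ref{C:equality}). For symmetric groups we obtain the lower bound only for the family just described; Remark \ref{R:missing} identifies what is missing.

Besides the reduction in \cite{LQT25}, two earlier results are essential. One is the symmetrising form of Shan, Varagnolo and Vasserot \cite{SVV17}, from whom we also take the view that its values are intersection numbers. The other is the absence of self-extensions, recently proved for symmetric groups by Boehmler and Marczinzik \cite{BM26} and in higher levels by Brundan, Savage and Webster \cite{BSW26}. It allows each central factor to be counted twice.

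Section \ref{S:prelim} collects the results that we quote. The trace formula is proved in Section \ref{S:trace}, and is applied to radical lengths in Section \ref{S:radical}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}

We fix a field $\FF$ of characteristic $p\geq0$ and an integer $e\geq3$, and identify $I=\ZZ/e\ZZ$ with $\{0,\dotsc,e-1\}$. The simple roots and fundamental weights of type $A^{(1)}_{e-1}$ are $\alpha_i$ and $\Lambda_i$ ($i\in I$). The invariant form satisfies $(\alpha_i,\alpha_i)=2$ and $(\Lambda_i,\alpha_j)=\delta_{ij}$. We put $Q_+=\sum_i\ZZ_{\geq0}\alpha_i$.

Let $\Lambda=\Lambda_{r_1}+\dotsb+\Lambda_{r_\ell}$ be a dominant weight of level $\ell$. For $\beta\in Q_+$, put $w(\beta)=(\Lambda,\beta)-\frac12(\beta,\beta)$. For any $\gamma$ in the root lattice we have
\begin{equation}\label{E:weight}
w(\beta+\gamma)-w(\beta)=(\Lambda-\beta,\gamma)-\tfrac12(\gamma,\gamma).
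\end{equation}

Let $\mu$ be a partition and $\rho$ a composition of $N$. The Kostka number $K_{\mu\rho}$ is the coefficient of the Schur function $s_\mu$ in the product $h_\rho=h_{\rho_1}h_{\rho_2}\dotsm$ of complete symmetric functions. We have $K_{\mu\mu}=1$. The number $K_{\mu,(1^N)}$ counts the standard $\mu$-tableaux, and divides $N!$.

Modules are finite-dimensional and ungraded. The \emph{radical length} $\rl(M)$ of a module $M$ is the least $m$ with $J^mM=0$, where $J$ is the Jacobson radical. We write $P(X)$ for the projective cover of a simple module $X$.

\subsection{Cyclotomic KLR algebras}

Let $R_\beta$ be the KLR algebra over $\FF$, with its usual generators $e(\nu)$, $y_r$, $\psi_r$ and its usual grading, in which $\deg y_r=2$; see \cite{KL09,BK09a}. If $\nu_r\neq\nu_{r+1}$, then dots pass freely through $\psi_re(\nu)$, and
\begin{equation}\label{E:quadratic}
\psi_r^2e(\nu)=
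\begin{cases}
\pm(y_r-y_{r+1})e(\nu),&\text{if }\nu_r=\nu_{r+1}\pm1;\\
e(\nu),&\text{otherwise.}
\end{cases}
\end{equation}
The cyclotomic quotient $R^\Lambda_\beta$ is defined by the relations $y_1^{(\Lambda,\alpha_{\nu_1})}e(\nu)=0$. It is finite-dimensional, and its simple modules are absolutely simple.

By \cite{BK09a}, the nonzero algebras $R^\Lambda_\beta$ include, up to isomorphism, all blocks of the Ariki--Koike algebras with quantum characteristic $e$ and multicharge $(r_1,\dotsc,r_\ell)$, in both the degenerate and the nondegenerate case. The integer $w(\beta)\geq0$ is the weight of the block. The parameters are \emph{distinct} if $r_1,\dotsc,r_\ell$ are distinct in $I$. When $\Lambda=\Lambda_0$ and $e=p$, we obtain the blocks of the symmetric groups. For a simple $R^\Lambda_\beta$-module $X$ we write $\wt X=\Lambda-\beta$ and $w(X)=w(\beta)$.

Juxtaposition gives a nonunital homomorphism $R^\Lambda_\beta\otimes R_\gamma\to R^\Lambda_{\beta+\gamma}$. We denote the image of $a\otimes x$ by the same symbol.

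For $j\in I$ and $m\geq0$, let
\[
h_m[j]=\sum_\nu h_m(y_r\mid \nu_r=j)\,e(\nu),
\]
and put $h_\rho[j]=h_{\rho_1}[j]h_{\rho_2}[j]\dotsm$. The element $h_m[j]$ is central of degree $2m$. For $S\subseteq I$, let $\Sym_S$ be the graded polynomial ring on the symbols $h_m[j]$ with $j\in S$ and $m\geq1$. We use its elements in all the algebras $R_\beta$ and $R^\Lambda_\beta$ at once. Clearly
\begin{equation}\label{E:coproduct}
h_m[j]\,(a\otimes x)=\sum_{s=0}^m h_s[j]a\otimes h_{m-s}[j]x .
\end{equation}
In particular, if $f\in\Sym_S$ and $\gamma$ involves no $\alpha_j$ with $j\in S$, then $f(a\otimes x)=fa\otimes x$ for $x\in R_\gamma$.

\subsection{Induction and restriction}

The algebra $R_{m\alpha_j}$ is the nil-Hecke algebra $\NH_m$. It is the endomorphism algebra of $\FF[y_1,\dotsc,y_m]$ as a free module over the symmetric polynomials. Fix a homogeneous primitive idempotent $\xi_{j,m}$ in it. The divided powers $E_j^{(m)}$ and $F_j^{(m)}$ of $j$-restriction and $j$-induction are exact and biadjoint, and for an idempotent $\xi\in R^\Lambda_\beta$ we have
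\[
F_j^{(m)}(R^\Lambda_\beta\xi)\cong R^\Lambda_{\beta+m\alpha_j}(\xi\otimes\xi_{j,m}).
\]
We use the following standard facts \cite{CR08,BK09b,KK12,LV11}.
\begin{enumerate}
\item[(a)] These functors make the complexified Grothendieck group of $\bigoplus_\beta R^\Lambda_\beta$ into the integrable highest weight module $V(\Lambda)$.
\item[(b)] The simple modules form the crystal $B(\Lambda)$. If $X$ is simple and $m=\varepsilon_j(X)$, then $E_j^{(m)}X\cong\tilde e_j^{\,m}X$, and $E_j^{(m')}X=0$ for $m'>m$.
\item[(c)] A block of weight zero is a matrix algebra over $\FF$.
\end{enumerate}
By adjunction, for simple modules $Y$ and $Z$,
\begin{equation}\label{E:mult}
\bigl(F_{j_k}^{(a_k)}\dotsm F_{j_1}^{(a_1)}P(Y):P(Z)\bigr)=\bigl[E_{j_1}^{(a_1)}\dotsm E_{j_k}^{(a_k)}Z:Y\bigr].
\end{equation}
Here the left side is a multiplicity of direct summands, and the right side a composition multiplicity.

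\subsection{The symmetrising form}

By \cite[Proposition 3.10]{SVV17}, the algebra $R^\Lambda_\beta$ has a nondegenerate symmetrising form $t=t^\Lambda_\beta$, homogeneous of degree $-2w(\beta)$. It vanishes on $e(\nu)R^\Lambda_\beta e(\nu')$ for $\nu\neq\nu'$. On $e(\nu)R^\Lambda_\beta e(\nu)$ it is obtained by closing the strands one at a time, starting with the last. Each closure is multiplied by a nonzero scalar that depends only on the colour of the strand and the current weight.

\begin{lem}\label{L:closure}
Let $x\in e(\nu)R_\gamma e(\nu)$ be homogeneous, let $a\in R^\Lambda_\beta$, and put
\[
d=\deg x-2\bigl(w(\beta+\gamma)-w(\beta)\bigr).
\]
\begin{enumerate}
\item If $d<0$, then $t^\Lambda_{\beta+\gamma}(a\otimes x)=0$.
\item Suppose that $d=0$. Let $\Lambda'$ be a dominant weight with $(\Lambda',\alpha_j)=(\Lambda-\beta,\alpha_j)$ for each $j$ occurring in $\nu$. Then
\[
t^\Lambda_{\beta+\gamma}(a\otimes x)=c\;t^\Lambda_\beta(a)\,t^{\Lambda'}_\gamma(x),
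\]
where $c\in\FF^\times$ does not depend on $a$ or $x$.
\end{enumerate}
\end{lem}

\begin{proof}
The Kac--Moody $2$-category acts on the modules of the cyclotomic quotients; see \cite[Section 2]{BSW26} and the references there. Closing the strands of $x$ gives an endomorphism $\hat x$ of the identity $1$-morphism of $\Lambda-\beta$, of degree $d$. By the definition of $t$, the left side in both statements is a fixed nonzero multiple of $t^\Lambda_\beta(a\hat x)$.

By \cite[Proposition 3.6]{KL10}, the defining relations reduce $\hat x$ to a polynomial in bubbles of positive degree. So $\hat x=0$ if $d<0$, and $\hat x$ is a scalar if $d=0$. The reduction uses only the colours $j$ occurring in $\nu$. Apart from the normalisation of cups and caps, it depends on the weight only through the integers $(\Lambda-\beta,\alpha_j)$. Hence, up to a nonzero normalising factor, closing $x$ at the weight $\Lambda'$ gives the same scalar. This last closure computes $t^{\Lambda'}_\gamma(x)$.
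\end{proof}

For a central element $z$ and a projective module $P\cong\bigoplus_sR^\Lambda_\beta\xi_s$, where the $\xi_s$ are idempotents, define
\[
t(z;P)=\sum_st(z\xi_s).
\]
Since $t$ is a trace, this is well defined and additive in $P$. If $t(z;P)\neq0$, then $zP\neq0$.

\subsection{Core blocks and self-extensions}

A block is a \emph{core block} if every component of every multipartition lying in it is an $e$-core.

\begin{thm}[{\cite[Propositions 4.22 and 5.1, Lemma 5.3(1)]{LQT25}}]\label{T:LQT}
Every core block is Scopes equivalent to a block $R^\Lambda_\beta$ in which some simple root does not occur in $\beta$.
\end{thm}

Scopes equivalent blocks have the same weight, and are Morita equivalent by \cite[Theorem 6.4]{CR08}.

\begin{thm}[{\cite[Main Theorem]{BSW26}}]\label{T:BSW}
If $e\geq3$ and the parameters are distinct, then $\Ext^1(D,D)=0$ for every simple $R^\Lambda_\beta$-module $D$, over any field.
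\end{thm}

\section{Traces of central elements}\label{S:trace}

In this section the residue $0$ is distinguished from the others. As $\Lambda$ is arbitrary, rotating the labels allows any residue to take this role. For $0\leq k\leq e-1$ put $I_k=\{1,\dotsc,k\}$; these nodes form a diagram of type $A_k$. We call a simple module $X$ \emph{$k$-highest} if $\varepsilon_j(X)=0$ for all $j\in I_k$. In that case $(\wt X,\alpha_j)\geq0$ for all $j\in I_k$.

\subsection{Partitions attached to a simple module}

Fix $k\in\{1,\dotsc,e-1\}$, and let $X$ be $(k-1)$-highest. Apply the highest possible powers of $\tilde e_k,\tilde e_{k-1},\dotsc,\tilde e_1$ to $X$, in this order. Let the exponents be $a_k,\dotsc,a_1$, and put $a_0=0$. We write
\[
X\up=\tilde e_1^{\,a_1}\dotsm\tilde e_k^{\,a_k}X\cong E_1^{(a_1)}\dotsm E_k^{(a_k)}X,\qquad
\gamma(X)=\sum_{j=1}^ka_j\alpha_j,
\]
and $\lambda_j=(\wt X\up,\alpha_j)$ for $j\in I_k$.

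\begin{lem}\label{L:string}
The module $X\up$ is $k$-highest, and $0\leq a_j-a_{j-1}\leq\lambda_j$ for all $j\in I_k$.
\end{lem}

\begin{proof}
The component of $X$ in the crystal with colours $I_k$ is a crystal of semistandard tableaux with entries in $\{1,\dotsc,k+1\}$. We may take their shape $\kappa$ to have at most $k$ rows. Since $X$ is $(k-1)$-highest, row $j$ of its tableau consists of entries $j$ followed by some number $d_j$ of entries $k+1$. Semistandardness gives $0\leq d_j\leq\kappa_j-\kappa_{j+1}$.

Read the rows from bottom to top. No entry $k+1$ is followed by an entry $k$. So $a_k=d_1+\dotsb+d_k$, and $\tilde e_k^{\,a_k}$ turns every $k+1$ into $k$.

Suppose that $\tilde e_k^{\,a_k},\dotsc,\tilde e_{j+1}^{\,a_{j+1}}$ have been applied, that each row $i>j$ is filled with $i$, and that each row $i\leq j$ ends in $d_i$ entries $j+1$. The entries of row $j+1$ are all bracketed with entries $j$ of row $j$, because $\kappa_j-d_j\geq\kappa_{j+1}$. The other entries $j+1$ are unbracketed. So $a_j=d_1+\dotsb+d_j$, and these entries become $j$.

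By induction we finish at the highest weight tableau. Hence $\lambda_j=\kappa_j-\kappa_{j+1}$ and $a_j-a_{j-1}=d_j$.
\end{proof}

\begin{Def}\label{D:mu}
Put $d_j=a_j-a_{j-1}$ and $c_j=\lambda_j-d_j$. Let $\mu(X)$ be the partition having, for each $j\in I_k$, $d_j$ parts equal to $c_j+c_{j+1}+\dotsb+c_k$. Zero parts are ignored.
\end{Def}

By \eqref{E:weight},
\begin{equation}\label{E:size}
|\mu(X)|=\sum_{j=1}^ka_jc_j=\sum_{j=1}^ka_j(\lambda_j+a_{j-1}-a_j)=w(X)-w(X\up).
\end{equation}
Moreover, $\mu(X)$ fits in a rectangle with $a_k$ rows and $L-a_k$ columns, where $L=\lambda_1+\dotsb+\lambda_k$.

\subsection{A tower of Grassmannians}

Keep the above notation, and write $\gamma=\gamma(X)$ and $\mu=\mu(X)$. Put
\[
\Lambda'=\sum_{j=1}^k\lambda_j\Lambda_j,\qquad \xi_\gamma=\xi_{1,a_1}\otimes\dotsm\otimes\xi_{k,a_k}\in R_\gamma .
\]

\begin{prop}\label{P:Kostka}
There is $c\in\FF^\times$ such that $t^{\Lambda'}_\gamma(h_\rho[k]\,\xi_\gamma)=c\,K_{\mu\rho}$ for every composition $\rho$ of $|\mu|$.
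\end{prop}

\begin{proof}
Let $\mathcal Y$ be the complex variety of sequences $0=V_0,V_1,\dotsc,V_k$ of subspaces with
\[
V_j\subseteq V_{j-1}\oplus\CC^{\lambda_j},\qquad\dim V_j=a_j.
\]
It is an iterated Grassmannian bundle of dimension $\sum_ja_jc_j=|\mu|$. Such towers are the familiar resolutions of Schubert varieties; compare \cite{Zel83}.

Let $C$ be the tensor product, over $j\in I_k$, of the rings of symmetric polynomials in $a_j$ variables over $\FF$. Let $z_j(u)\in C[u]$ be the monic polynomial whose roots are the $j$-th set of variables, and put $z_0(u)=1$. Identify these variables with the Chern roots of $V_j^*$. By the presentation of the cohomology of a Grassmannian bundle, $H^*(\mathcal Y;\FF)$ is the quotient of $C$ by the conditions
\begin{equation}\label{E:divides}
z_j(u)\ \text{ divides }\ u^{\lambda_j}z_{j-1}(u)\qquad(j\in I_k).
\end{equation}
That is, the coefficients of each remainder are set to zero. The dimension of this ring is $\prod_j\binom{\lambda_j+a_{j-1}}{a_j}$.

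We claim that $A=\xi_\gamma R^{\Lambda'}_\gamma\xi_\gamma$ is isomorphic to $H^*(\mathcal Y;\FF)$. Let $\nu=(1^{a_1},\dotsc,k^{a_k})$. By the basis theorem for KLR algebras,
\[
e(\nu)R_\gamma e(\nu)=\NH_{a_1}\otimes\dotsm\otimes\NH_{a_k}.
\]
Hence $C$ surjects onto $A$, with the $j$-th set of variables acting as the dots of colour $j$.

Suppose that $a_j>0$, and let $s$ be the position of the first strand of colour $j$. Move this strand to the first position, apply the cyclotomic relation, and move it back. Of the colours that it crosses, only $j-1$ is adjacent to $j$. So \eqref{E:quadratic} gives
\[
y_s^{\lambda_j}z_{j-1}(y_s)\,e(\nu)=0\quad\text{in }R^{\Lambda'}_\gamma .
\]
The polynomial ring in the dots of colour $j$ has a basis over the symmetric polynomials that contains $1,y_s,\dotsc,y_s^{a_j-1}$. In this basis, the coefficients of the remainder in \eqref{E:divides} occur among the matrix entries of multiplication by $y_s^{\lambda_j}z_{j-1}(y_s)$. Since $\NH_{a_j}$ is the full matrix algebra, these coefficients vanish in $A$. Thus $A$ is a quotient of $H^*(\mathcal Y;\FF)$.

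As a vector space, $A$ is $E_1^{(a_1)}\dotsm E_k^{(a_k)}F_k^{(a_k)}\dotsm F_1^{(a_1)}\FF$, where $\FF$ is the simple $R^{\Lambda'}_0$-module. In $V(\Lambda')$, the class of $F_{j-1}^{(a_{j-1})}\dotsm F_1^{(a_1)}\FF$ is killed by $E_j$, and its weight pairs with $\alpha_j$ to give $\lambda_j+a_{j-1}$. So $E_j^{(a_j)}F_j^{(a_j)}$ multiplies this class by $\binom{\lambda_j+a_{j-1}}{a_j}$. The two dimensions therefore agree, and the claim follows.

The restriction of $t^{\Lambda'}_\gamma$ to $A$ is nondegenerate, and is supported in degree $2|\mu|$. It is therefore a nonzero multiple of $\int_{\mathcal Y}$.

It remains to integrate. Let $W=\bigoplus_j\CC^{\lambda_j}$ and $U_i=\bigoplus_{j\geq i}\CC^{\lambda_j}$. The map $(V_j)\mapsto V_k$ sends $\mathcal Y$ into
\[
\Omega=\{V\in\mathrm{Gr}(a_k,W)\mid \dim(V\cap U_i)\geq d_i+\dotsb+d_k\text{ for all }i\}.
\]
This is the Schubert variety whose open cell has shape $\mu$. Over that cell all the inequalities are equalities, and the map is bijective, because $V_j$ must be the projection of $V$ along $U_{j+1}$. Hence $\mathcal Y\to\Omega$ is birational. The element $h_m[k]$ is the pullback of the $m$-th special Schubert class. Pieri's formula \cite[Chapter 9]{Ful97} now gives $\int_{\mathcal Y}h_\rho[k]=K_{\mu\rho}$.
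\end{proof}

\subsection{The trace formula}

The projective module obtained by inducing $P(X\up)$ has many summands besides $P(X)$, and we do not know their multiplicities. We show that they contribute nothing to the traces that concern us.

\begin{lem}\label{L:vanish}
Let $j\in I$ with $(\Lambda-\beta,\alpha_j)\geq0$, and let $g\in\Sym_{I\setminus\{j\}}$. If $Z$ is a simple $R^\Lambda_\beta$-module with $\varepsilon_j(Z)>0$, then $t(g;P(Z))=0$.
\end{lem}

\begin{proof}
Let $m=\varepsilon_j(Z)$, and write $P(\tilde e_j^{\,m}Z)=R^\Lambda_{\beta-m\alpha_j}\xi$. By \eqref{E:weight},
\[
w(\beta)-w(\beta-m\alpha_j)=m(\Lambda-\beta,\alpha_j)+m^2>0.
\]
Lemma \ref{L:closure}(1) therefore gives
\[
t\bigl(g;F_j^{(m)}P(\tilde e_j^{\,m}Z)\bigr)=t(g\xi\otimes\xi_{j,m})=0.
\]
By \eqref{E:mult} and (b), the module $F_j^{(m)}P(\tilde e_j^{\,m}Z)$ is the direct sum of $P(Z)$ and of modules $P(Z')$ with $\varepsilon_j(Z')>m$. The lemma follows by descending induction on $m$.
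\end{proof}

For a $(k-1)$-highest simple module $Y$ with $\gamma(Y)=\sum_ja_j\alpha_j$, put
\[
Q_Y=F_k^{(a_k)}\dotsm F_1^{(a_1)}P(Y\up).
\]

\begin{lem}\label{L:triangular}
The module $P(Y)$ occurs exactly once as a summand of $Q_Y$. If $P(Z)$ is another summand and $Z$ is $(k-1)$-highest, then $w(Z\up)<w(Y\up)$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{E:mult}. For the second, put $E=E_1^{(a_1)}\dotsm E_k^{(a_k)}$, so that $[EZ:Y\up]\neq0$. Write $\gamma(Z)=\sum_jb_j\alpha_j$. By adjunction, $Z$ is a quotient of $M=F_k^{(b_k)}\dotsm F_1^{(b_1)}Z\up$. Hence $EM\neq0$.

The class of $Z\up$ is a highest weight vector for the copy of $\mathfrak{sl}_{k+1}$ given by $I_k$, and the class of $EM$ lies in the submodule that it generates. So $\eta=\gamma(Z)-\gamma(Y)$ lies in $\sum_{j\in I_k}\ZZ_{\geq0}\alpha_j$.

If $\eta=0$, then $EZ\cong Z\up$. This gives $Z\up\cong Y\up$, and then $Z\cong Y$, contrary to assumption. Thus $\eta\neq0$, and $(\eta,\eta)>0$ because $I_k$ is of finite type. Since $Y\up$ is $k$-highest, \eqref{E:weight} yields
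\[
w(Z\up)=w(Y\up)-(\wt Y\up,\eta)-\tfrac12(\eta,\eta)<w(Y\up).\qedhere
\]
\end{proof}

\begin{prop}\label{P:step}
Let $X$ be a $(k-1)$-highest simple $R^\Lambda_\beta$-module, and let $\rho$ be a composition of $|\mu(X)|$. Let $f\in\Sym_{I\setminus I_k}$ be homogeneous of degree $2w(X\up)$. Then, for some $c\in\FF^\times$,
\[
t\bigl(h_\rho[k]f;P(X)\bigr)=c\,K_{\mu(X)\rho}\;t\bigl(f;P(X\up)\bigr).
\]
\end{prop}

\begin{proof}
Put $g=h_\rho[k]f$. This element involves no colour in $I_{k-1}$, and $(\Lambda-\beta,\alpha_j)\geq0$ for $j\in I_{k-1}$. So Lemma \ref{L:vanish} gives $t(g;P(Z))=0$ for each simple $R^\Lambda_\beta$-module $Z$ that is not $(k-1)$-highest. Together with Lemma \ref{L:triangular}, this shows that every $(k-1)$-highest simple $R^\Lambda_\beta$-module $Y$ satisfies
\begin{equation}\label{E:triangular}
t(g;Q_Y)=t(g;P(Y))+\sum_Zm_Z\,t(g;P(Z)).
\end{equation}
Here the $m_Z$ are integers, and $Z$ runs over the $(k-1)$-highest simple modules of the block with $w(Z\up)<w(Y\up)$.

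Let $\xi$ be an idempotent generating $P(Y\up)$, so that $Q_Y$ is generated by the idempotent $\xi\otimes\xi_{\gamma(Y)}$. By \eqref{E:coproduct},
\[
g\,(\xi\otimes\xi_{\gamma(Y)})=\sum_sfu_s\xi\otimes v_s\xi_{\gamma(Y)} .
\]
In this sum $u_s,v_s\in\Sym_{\{k\}}$ are homogeneous with $\deg u_s+\deg v_s=2|\mu(X)|$. The only term with $\deg u_s=0$ has $u_s=1$ and $v_s=h_\rho[k]$. By \eqref{E:size}, the integer $d$ of Lemma \ref{L:closure} for the term indexed by $s$ is
\[
\deg v_s-2\bigl(w(\beta)-w(Y\up)\bigr)=2\bigl(w(Y\up)-w(X\up)\bigr)-\deg u_s .
\]

If $w(Y\up)<w(X\up)$, this is negative for every $s$, and so $t(g;Q_Y)=0$. By \eqref{E:triangular} and induction on $w(Y\up)$, we get $t(g;P(Y))=0$ for all such $Y$.

Now take $Y=X$. Equation \eqref{E:triangular} becomes $t(g;P(X))=t(g;Q_X)$, and only the term with $u_s=1$ can contribute. It has $d=0$, so Lemma \ref{L:closure}(2) gives
\[
t(g;P(X))=c'\,t(f\xi)\;t^{\Lambda'}_{\gamma(X)}\bigl(h_\rho[k]\,\xi_{\gamma(X)}\bigr)
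\]
with $c'\in\FF^\times$. Proposition \ref{P:Kostka} completes the proof.
\end{proof}

Let $D$ be any simple module. Put $D_0=D$, which is $0$-highest. For $k=1,\dotsc,e-1$, define
\[
D_k=(D_{k-1})\up\quad\text{and}\quad\mu^{(k)}=\mu(D_{k-1}),
\]
both taken with respect to $I_k$. Then $D^\circ=D_{e-1}$ is the highest vertex in the component of $D$ after the $0$-arrows of the crystal have been deleted. By \eqref{E:size},
\begin{equation}\label{E:total}
|\mu^{(1)}|+\dotsb+|\mu^{(e-1)}|=w(D)-w(D^\circ).
\end{equation}

\begin{thm}\label{T:trace}
For $1\leq k\leq e-1$, let $\rho^{(k)}$ be a composition of $|\mu^{(k)}|$. Let $f\in\Sym_{\{0\}}$ be homogeneous of degree $2w(D^\circ)$. Then, for some $c\in\FF^\times$,
\[
t\Bigl(f\prod_{k=1}^{e-1}h_{\rho^{(k)}}[k];\,P(D)\Bigr)=c\,\prod_{k=1}^{e-1}K_{\mu^{(k)}\rho^{(k)}}\cdot t\bigl(f;P(D^\circ)\bigr).
\]
If $w(D^\circ)=0$ and $f=1$, then the last factor is nonzero.
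\end{thm}

\begin{proof}
The element $f_k=f\prod_{i>k}h_{\rho^{(i)}}[i]$ lies in $\Sym_{I\setminus I_k}$. It has degree $2w(D_k)$ by \eqref{E:size}. The formula follows on applying Proposition \ref{P:step} to $D_{k-1}$ and $f_k$, for $k=1,\dotsc,e-1$ in turn.

If $w(D^\circ)=0$, then the block of $D^\circ$ is a matrix algebra by (c). Its form $t$ is a nonzero multiple of the matrix trace, and so is nonzero on a primitive idempotent.
\end{proof}

\section{Radical lengths}\label{S:radical}

\begin{lem}\label{L:radical}
Let $D$ be a simple $R^\Lambda_\beta$-module. Suppose that a product of $m$ homogeneous central elements of positive degree acts nontrivially on $P(D)$. Then $\rl P(D)\geq m+1$. If the parameters are distinct, then $\rl P(D)\geq2m+1$.
\end{lem}

\begin{proof}
Write $P=P(D)=R^\Lambda_\beta\xi$ with $\xi$ a primitive idempotent. A homogeneous central element $z$ of positive degree is nilpotent, and so lies in $J$. This proves the first statement.

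If the parameters are distinct, then $\Ext^1(D,D)=0$ by Theorem \ref{T:BSW}. Equivalently, $\xi J\xi=\xi J^2\xi$. Hence $z\xi\in J^2$, and $zP\subseteq J^2P$. As $z$ is central, it follows that $zJ^iP\subseteq J^{i+2}P$ for all $i$. Therefore $J^{2m}P\neq0$.
\end{proof}

\subsection{Core blocks}

\begin{thm}\label{T:core}
Let $B$ be a core block of weight $w$ of an Ariki--Koike algebra of level $\ell$ and quantum characteristic $e\geq3$. Let $P$ be an indecomposable projective $B$-module. Assume that
\[
p=0,\qquad\text{or}\qquad p>\min\{w,\ell^2/4\},\qquad\text{or}\qquad\ell\leq3 .
\]
Then $\rl P\geq w+1$. If the parameters are distinct, then
\[
\rl P\geq2w+1 .
\]
The same statements hold for every block in quantum characteristic $e=\infty$, with integral multicharge.
\end{thm}

\begin{proof}
Suppose first that $e$ is finite. By Theorem \ref{T:LQT} and a rotation of the labels, we may assume that $B=R^\Lambda_\beta$ and that $\alpha_0$ does not occur in $\beta$. If instead $e=\infty$, then $B$ is a cyclotomic KLR algebra of type $A_\infty$ \cite{BK09a}. Only finitely many nodes occur in $\Lambda$ and $\beta$, so $B$ has the form just described for a sufficiently large finite $e$, with the same level and weight. Distinct parameters remain distinct.

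Let $P=P(D)$. The module $D^\circ$ has $\varepsilon_j(D^\circ)=0$ for $j\neq0$, and also for $j=0$ because no strand has colour $0$. So $D^\circ$ is the highest vertex of $B(\Lambda)$, and $w(D^\circ)=0$. Put $N_k=|\mu^{(k)}|$. Then $\sum_kN_k=w$ by \eqref{E:total}.

We bound the size of $\mu^{(k)}$. The weight $\wt D_k$ occurs in the finite-dimensional $\mathfrak{sl}_e$-module generated by the highest weight vector of $V(\Lambda)$. Hence
\[
L=(\wt D_k,\alpha_1+\dotsb+\alpha_k)\leq(\Lambda,\alpha_1+\dotsb+\alpha_{e-1})\leq\ell .
\]
Thus $\mu^{(k)}$ fits in an $a\times(\ell-a)$ rectangle for some $a$, and $N_k\leq\min\{w,\ell^2/4\}$.

If $p=0$ or $p>\min\{w,\ell^2/4\}$, then $K_{\mu^{(k)},(1^{N_k})}$ is nonzero in $\FF$, since it divides $N_k!$. If $\ell\leq3$, then $\mu^{(k)}$ has at most one row or at most one column, and this Kostka number is $1$. In every case Theorem \ref{T:trace} shows that
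\[
h_1[1]^{N_1}\,h_1[2]^{N_2}\dotsm h_1[e-1]^{N_{e-1}}\,P\neq0 .
\]
This is a product of $w$ central elements of degree $2$. Now apply Lemma \ref{L:radical}.
\end{proof}

\begin{cor}\label{C:equality}
In Theorem \ref{T:core}, suppose that the parameters are distinct and that $B$ has the same decomposition matrix as in characteristic zero. Then every indecomposable projective $B$-module has radical length exactly $2w+1$.
\end{cor}

\begin{proof}
By \cite{BK09b}, the graded decomposition numbers of $B$ are then those of characteristic zero. So they lie in $v\ZZ_{\geq0}[v]$, apart from the diagonal entries $1$. It follows that the basic algebra of $B$ is nonnegatively graded, and that its radical is its part of positive degree. It has a nondegenerate form of degree $-2w$, and so vanishes in degrees above $2w$. Hence $J^{2w+1}=0$.
\end{proof}

\begin{eg}
Let $\Lambda=\ell\Lambda_1$ and $\beta=a\alpha_1$. Then $w=a(\ell-a)$, and $\mu^{(1)}$ is the $a\times(\ell-a)$ rectangle.

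For $a=1$ the block is $\FF[y]/(y^\ell)$, which has radical length $w+1$. So the first bound in Theorem \ref{T:core} is sharp, and the second needs its hypothesis on the parameters.

For $\ell=4$ and $a=2$ we have $K_{(2,2),(1^4)}=2$, and $h_1[1]^4=0$ when $p=2$. So the product used in the proof can vanish if no condition is placed on $p$.
\end{eg}

\begin{rem}
A weaker bound holds in every characteristic. Take $\rho^{(k)}=\mu^{(k)}$ in the proof of Theorem \ref{T:core}, so that all the Kostka numbers equal $1$. Each part of $\mu^{(k)}$ is at most $\ell-1$. Hence, for $\ell\geq2$ and distinct parameters, we have $\rl P\geq 2w/(\ell-1)+1$.
\end{rem}

\subsection{Symmetric groups}

Let $p$ be odd, and take $e=p$ and $\Lambda=\Lambda_0$. The simple modules $D^\lambda$ are labelled by the $p$-regular partitions, and the operators $\tilde e_j$ remove good nodes.

\begin{thm}\label{T:sym}
Let $\lambda$ be a $p$-regular partition of $p$-weight $w<p$, and let $i\in\ZZ/p\ZZ$. Suppose that a $p$-core can be reached from $\lambda$ by successively removing good nodes, none of which has residue $i$. Then
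\[
\rl P(D^\lambda)\geq2w+1 .
\]
\end{thm}

\begin{proof}
Rotate the labels so that $i$ becomes $0$; the weight $\Lambda$ is still fundamental. Let $\kappa$ be the $p$-core in the statement. The modules $D^\lambda$ and $D^\kappa$ lie in the same component of the crystal without its $0$-arrows, so $(D^\lambda)^\circ=(D^\kappa)^\circ$. Applying \eqref{E:total} to $D^\kappa$ shows that this module has weight zero.

The partitions $\mu^{(k)}$ attached to $D^\lambda$ therefore have total size $w<p$. Their numbers of standard tableaux are prime to $p$. By Theorem \ref{T:trace}, a product of $w$ central elements of degree $2$ acts nontrivially on $P(D^\lambda)$. The result follows from Lemma \ref{L:radical}.
\end{proof}

\begin{rem}\label{R:missing}
Let $D$ be any simple module in a symmetric group block of weight $w<p$, and distinguish any residue as $0$. By Theorem \ref{T:trace} and Lemma \ref{L:radical}, we have $\rl P(D)\geq2w+1$ as soon as
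\[
t\bigl(h_1[0]^{\,w(D^\circ)};P(D^\circ)\bigr)\neq0 .
\]
All normal nodes of the label of $D^\circ$ have the distinguished residue. Theorem \ref{T:sym} is the case $w(D^\circ)=0$. When $w(D^\circ)>0$ we are unable to decide in general whether this scalar vanishes in $\FF$, and our method does not give the lower bound for such modules.
\end{rem}

\begin{thebibliography}{BDD+24}

\bibitem[BM26]{BM26}
B.~Boehmler and R.~Marczinzik.
Proof of the Kleshchev--Martin conjecture, posted on Hexagon, 13 December 2026; see the account in \cite{BSW26}.

\bibitem[BDD+24]{BDD24}
C.~Bowman, M.~De~Visscher, A.~Dell'Arciprete, A.~Hazi, R.~Muth and C.~Stroppel.
Quiver presentations and Schur--Weyl duality for Khovanov arc algebras.
arXiv:2411.15520, 2024.

\bibitem[BK09a]{BK09a}
J.~Brundan and A.~Kleshchev.
Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras.
{\em Invent. Math.}, 178:451--484, 2009.

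\bibitem[BK09b]{BK09b}
J.~Brundan and A.~Kleshchev.
Graded decomposition numbers for cyclotomic Hecke algebras.
{\em Adv. Math.}, 222:1883--1942, 2009.

\bibitem[BSW26]{BSW26}
J.~Brundan, A.~Savage and B.~Webster.
Kleshchev--Martin conjecture for cyclotomic KLR algebras of affine type A.
arXiv:2612.41395.

\bibitem[CR08]{CR08}
J.~Chuang and R.~Rouquier.
Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification.
{\em Ann. of Math. (2)}, 167:245--298, 2008.

\bibitem[CT03]{CT03}
J.~Chuang and K.~M. Tan.
Filtrations in Rouquier blocks of symmetric groups and Schur algebras.
{\em Proc. London Math. Soc. (3)}, 86:685--706, 2003.

\bibitem[Fay06]{Fay06}
M.~Fayers.
Weights of multipartitions and representations of Ariki--Koike algebras.
{\em Adv. Math.}, 206:112--144, 2006.

\bibitem[Fay07]{Fay07}
M.~Fayers.
Core blocks of Ariki--Koike algebras.
{\em J. Algebraic Combin.}, 26:47--81, 2007.

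\bibitem[Ful97]{Ful97}
W.~Fulton.
{\em Young tableaux}.
Cambridge University Press, 1997.

\bibitem[KK12]{KK12}
S.-J. Kang and M.~Kashiwara.
Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras.
{\em Invent. Math.}, 190:699--742, 2012.

\bibitem[KL09]{KL09}
M.~Khovanov and A.~Lauda.
A diagrammatic approach to categorification of quantum groups I.
{\em Represent. Theory}, 13:309--347, 2009.

\bibitem[KL10]{KL10}
M.~Khovanov and A.~Lauda.
A categorification of quantum $\mathrm{sl}(n)$.
{\em Quantum Topol.}, 1:1--92, 2010.

\bibitem[LV11]{LV11}
A.~Lauda and M.~Vazirani.
Crystals from categorified quantum groups.
{\em Adv. Math.}, 228:803--861, 2011.

\bibitem[LQT25]{LQT25}
Y.~Li, X.~Qi and K.~M. Tan.
Moving vectors and core blocks of Ariki--Koike algebras.
arXiv preprint, February 2025.

\bibitem[Mar93]{Mar93}
S.~Martin.
{\em Schur algebras and representation theory}.
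Cambridge University Press, 1993.

\bibitem[Sco95]{Sco95}
J.~Scopes.
Symmetric group blocks of defect two.
{\em Quart. J. Math. Oxford (2)}, 46:201--234, 1995.

\bibitem[SVV17]{SVV17}
P.~Shan, M.~Varagnolo and E.~Vasserot.
On the center of quiver Hecke algebras.
{\em Duke Math. J.}, 166:1005--1101, 2017.

\bibitem[Tan08]{Tan08}
K.~M. Tan.
Martin's conjecture holds for weight 3 blocks of symmetric groups.
{\em J. Algebra}, 320:1115--1132, 2008.

\bibitem[Wil14]{Wil14}
G.~Williamson.
On an analogue of the James conjecture.
{\em Represent. Theory}, 18:15--27, 2014.

\bibitem[Wil17]{Wil17}
G.~Williamson.
Schubert calculus and torsion explosion.
{\em J. Amer. Math. Soc.}, 30:1023--1046, 2017.

\bibitem[Zel83]{Zel83}
A.~Zelevinsky.
Small resolutions of singularities of Schubert varieties.
{\em Funct. Anal. Appl.}, 17:142--144, 1983.

\end{thebibliography}

\end{document}
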